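\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ff}{\mathcal F}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\CN}{CN}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\begin{document}

\title{Dense 3-uniform hypergraphs without generalized $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_{2,t}^{(3)}$ be the triple system obtained by joining two vertices to each of $t$ disjoint pairs, and let $g(t)=\lim_{n\to\infty}\ex(n,K_{2,t}^{(3)})/\binom n2$. Mubayi and Verstra\"ete introduced this function in 2004 as an extension of Erd\H{o}s's problem on generalized $4$-cycles. They used Steiner systems to show that $g(t)\ge(2t-1)/3$. For $t=2$, equality is the $3$-uniform Erd\H{o}s--F\"uredi conjecture in asymptotic form, recently proved by Zhang. We show that equality fails for every $t\ge3$. We also prove that $0.82t\le g(t)\le0.9t$ for all large $t$, where previously $g(t)$ was known only up to an unspecified constant factor. In contrast, the Steiner construction has the largest possible minimum codegree for every $t$. The lower bounds come from packing hypergraphs built on Segre varieties. The upper bound comes from a fractional matching in each common link and a redistribution of its weight.
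\end{abstract}

\section{Introduction}

We show that the construction which solves Erd\H{o}s's problem on generalized $4$-cycles in triple systems is optimal in no other case of its natural extension, and we locate the true answer within a narrow range. For $t\ge2$, let $K_{2,t}^{(3)}$ be the $3$-uniform hypergraph, or \emph{$3$-graph}, with edges
\[
\{x,a_i,b_i\},\quad \{y,a_i,b_i\}\qquad(1\le i\le t),
\]
where the $2t+2$ vertices are distinct. Let $\ex(n,K_{2,t}^{(3)})$ be the largest number of edges in an $n$-vertex $3$-graph with no copy of $K_{2,t}^{(3)}$.

The $3$-graph $K_{2,2}^{(3)}$ is the \emph{generalized $4$-cycle}, whose Tur\'an number was asked for by Erd\H{o}s~\cite{Erdos} in 1977. F\"uredi~\cite{Furedi} obtained $\binom n2$ edges by taking all triples inside the blocks of a Steiner system $S(2,5,n)$, and conjectured that this is best possible. Pikhurko and Verstra\"ete~\cite{PV} proved the upper bound $\frac{13}9\binom n2$. Huang, Ma and Yang~\cite{HMY} recently proved F\"uredi's conjecture for uniformities at least four, and Zhang~\cite{Zhang} then proved that $\ex(n,K_{2,2}^{(3)})\le\binom n2$ for every $n$.

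The case of general $t$ was first studied by Mubayi and Verstra\"ete~\cite{MV}. They observed that the limit
\[
g(t)=\lim_{n\to\infty}\ex(n,K_{2,t}^{(3)})\Big/\binom n2
\]
exists, and proved that $(2t-1)/3\le g(t)\le t^4$. Their lower bound extends F\"uredi's: take all triples inside the blocks of an $S(2,2t+1,n)$, which exists for infinitely many $n$ by Wilson's theorem~\cite{Wilson}. We call this the \emph{Steiner construction}. They asked how $g(t)$ grows. Ergemlidze, Jiang and Methuku~\cite{EJM} showed that $g(t)=O(t\log t)$, and the order of magnitude was later found.

\begin{theorem}[Brada\v c--Gishboliner--Janzer--Sudakov~\cite{BGJS}]
There is an absolute constant $C$ such that $\ex(n,K_{2,t}^{(3)})\le Ctn^2$ for all $n$ and all $t\ge2$.
\end{theorem}

To our knowledge, the Steiner construction has not been improved for any $t$. Since Zhang's theorem gives $g(2)=1$, the following question is natural.

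\begin{problem}\label{prob}
Is $g(t)=(2t-1)/3$ for every $t$? If not, how large is $g(t)/t$?
\end{problem}

Our main result answers the first question and gives close bounds for the second.

\begin{theorem}\label{thm:main}
For every $t\ge3$ we have $g(t)>(2t-1)/3$, and $g(3)\ge61/33$. Moreover,
\[
0.8208\ldots=\frac{55}{67}\le\liminf_{t\to\infty}\frac{g(t)}t\le\limsup_{t\to\infty}\frac{g(t)}t\le\frac{10(6-\sqrt2)}{51}=0.8991\ldots.
\]
\end{theorem}

This is not a complete solution of Problem~\ref{prob}. We do not determine $g(t)$ for any $t\ge3$, and we do not prove that $g(t)/t$ converges.

We also prove two sharp results. For a $3$-graph $\Hh$ on $V$ and a pair $p\subseteq V$, let $N(p)=\{v:p\cup\{v\}\in E(\Hh)\}$, and call $d(p)=|N(p)|$ the \emph{codegree} of $p$. The \emph{shadow} $\partial\Hh$ is the set of pairs of positive codegree. The \emph{common link} $\CN(x,y)$ is the graph of all pairs $p$ with $x,y\in N(p)$, and $\nu_{\Hh}(\{x,y\})$ is its matching number. Thus $\Hh$ is $K_{2,t}^{(3)}$-free exactly when $\nu_{\Hh}(q)\le t-1$ for every pair $q$.

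\begin{theorem}\label{thm:ineq}
Every $3$-graph $\Hh$ satisfies
\[
3|E(\Hh)|\le|\partial\Hh|+3\sum_{q\in\binom V2}\nu_{\Hh}(q).
\]
Consequently, $\ex(n,K_{2,t}^{(3)})\le(t-\frac23)\binom n2$ for all $n$ and all $t\ge2$.
\end{theorem}

Neither coefficient on the right can be lowered, whatever the value of the other. For the first, consider a single edge. For the second, consider the complete tripartite $3$-graph with parts of sizes $D,M,M$, where $M\gg D\gg1$. For $t=2$ the resulting bound is weaker than Zhang's.

Marchant~\cite{Marchant} showed that a $3$-graph without a generalized $4$-cycle has a pair of codegree at most three. This statement, unlike the bound on the number of edges, extends to every $t$.

\begin{theorem}\label{thm:codegree}
For $t\ge2$, every $K_{2,t}^{(3)}$-free $3$-graph with at least two vertices has a pair of codegree at most $2t-1$. The Steiner construction shows that this is best possible.
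\end{theorem}

In Section~\ref{sec:charges}, we distribute the matching numbers of the common links among the edges, and deduce Theorems~\ref{thm:ineq} and~\ref{thm:codegree}. Section~\ref{sec:constructions} gives the constructions. Section~\ref{sec:proof} redistributes the charge and completes the proof of Theorem~\ref{thm:main}.

\section{Matching charges}\label{sec:charges}

The auxiliary tripartite graphs in this section, and the plan of charging edges through them, are due to Zhang~\cite{Zhang}. The weights are different, because our common links need not be stars or triangles. They are close in spirit to the weighting by the largest codegree in~\cite{BGJS}. We begin with a standard consequence of the Tutte--Berge formula.

\begin{lemma}\label{lem:matching}
Every graph $G$ has matching number at least
\[
\sum_{uv\in E(G)}\frac1{\max\{\deg u,\deg v\}+1}.
\]
\end{lemma}

\begin{proof}
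Regard each summand as the weight of its edge. There is a vertex set $S$ such that the matching number equals $|S|+\sum_Q\lfloor|Q|/2\rfloor$, where $Q$ runs over the components of $G-S$. The edges at a vertex of $S$ have total weight less than one. The edges inside $Q$ have total weight at most
\[
\frac12\sum_{v\in Q}\frac{\deg_Qv}{\deg_Qv+1}\le\frac{|Q|-1}2\le\left\lfloor\frac{|Q|}2\right\rfloor.\qedhere
\]
\end{proof}

For an edge $E$ of $\Hh$, let $K_E$ be the following tripartite graph. For each pair $p\subset E$ it has a part, called the \emph{part $p$}, consisting of copies of the $d(p)-1$ vertices of $N(p)\setminus E$. If $E=\{a,u,v\}$, then the copy of $x$ in the part $uv$ and the copy of $y$ in the part $av$ are adjacent when $\{v,x,y\}\in E(\Hh)$. The same rule applies to the other two pairs of parts. For $x$ in the part $uv$, the pair $uv$ is an edge of $\CN(a,x)$, and
\begin{equation}\label{eq:degree}
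\deg_{\CN(a,x)}(v)=1+\bigl(\text{number of neighbors of $x$ in the part $av$}\bigr).
\end{equation}

For a vertex $x$ of $K_E$, let $m(x)$ be the largest number of neighbors that $x$ has in a single part. Define the \emph{charge} of $E$ by
\[
C(E)=\frac12\sum_{x\in V(K_E)}\frac1{m(x)+2}.
\]
By~\eqref{eq:degree}, the weight that Lemma~\ref{lem:matching} gives to $uv$ in $\CN(a,x)$ is $1/(m(x)+2)$. Half of it goes to $\{a,u,v\}$ and half to $\{x,u,v\}$. Therefore
\begin{equation}\label{eq:total}
\sum_{E\in E(\Hh)}C(E)\le\sum_q\nu_{\Hh}(q).
\end{equation}
Suppose that the pairs of $E$ have codegrees $A\ge B\ge D$. Then $m(x)\le B-1$ in the largest part and $m(x)\le A-1$ in the other two. Hence
\begin{equation}\label{eq:basic}
\begin{aligned}
2C(E)&\ge\frac{A-1}{B+1}+\frac{B-1}{A+1}+\frac{D-1}{A+1}\\
&=2+\frac{(A-B)^2}{(A+1)(B+1)}-\frac2{A+1}-\frac2{B+1}+\frac{D-1}{A+1}.
\end{aligned}
\end{equation}

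\begin{lemma}\label{lem:local}
Every edge $E$ satisfies $C(E)+\frac13\sum_{p\in\binom E2}1/d(p)\ge1$.
\end{lemma}

\begin{proof}
Let $e=A-B$ and $\varphi(x)=\frac1{x+1}-\frac1{3x}$. By~\eqref{eq:basic}, it suffices to show that
\[
\Psi:=\frac{e^2}{B+1}+D-1+\frac{2(A+1)}{3D}-2(A+1)\bigl(\varphi(A)+\varphi(B)\bigr)\ge0.
\]
We have $\varphi(x)\le1/6$ for every positive integer $x$, which settles the case $D=1$. Assume that $D\ge2$. Since $(x+1)\varphi(x)=\frac23-\frac1{3x}$,
\[
\Psi=\left[D-1+\frac{2(B+1)}{3D}+\frac4{3B}-\frac83\right]
+\left[\frac{e^2}{B+1}+\frac{2e}{3D}-2e\varphi(B)-\frac{2e}{3AB}\right].
\]
The first bracket equals $(B-2)^2/(3B)$ if $D=2$, and it exceeds $2+\frac23-\frac83=0$ if $D\ge3$. The second bracket vanishes if $e=0$. If $e\ge1$, then $e^2\ge e$, $D\le B+1$, $\varphi(B)\le\frac2{3(B+1)}$ and $AB\ge2(B+1)$. So the second bracket is at least
\[
\frac e{B+1}\left(1+\frac23-\frac43-\frac13\right)=0.\qedhere
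\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Sum Lemma~\ref{lem:local} over all edges, and use~\eqref{eq:total} together with $\sum_E\sum_{p\in\binom E2}1/d(p)=|\partial\Hh|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
Suppose that $\Hh$ has $n\ge2$ vertices and that all codegrees are at least $s=2t$. By~\eqref{eq:basic},
\[
2C(E)\ge\frac{2(s-1)}{s+1}+\frac{s-1}{A+1}\ge\frac{s(s-1)}{s+1}\left(\frac1B+\frac1D+\frac1A\right).
\]
Summing over all edges and using~\eqref{eq:total}, we get
\[
\sum_q\nu_{\Hh}(q)\ge\frac{s(s-1)}{2(s+1)}\binom n2>\frac{s-2}2\binom n2=(t-1)\binom n2.
\]
Hence $\Hh$ contains $K_{2,t}^{(3)}$. In the Steiner construction every pair has codegree $2t-1$.
\end{proof}

\section{Packing constructions}\label{sec:constructions}

From now on we write $k=t-1$. Call a pair $q$ a \emph{root} of a $3$-graph $\Ff$ if $\nu_{\Ff}(q)>0$. Each pair of vertices offers two separate resources: it can lie in the shadow, and its common link can hold a matching of size $k$. The first lemma allows us to use the two independently. Packing a fixed configuration by the nibble method is a familiar device for quadratic Tur\'an problems; see for example~\cite{GJKKLP}.

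We use Pippenger's theorem~\cite{PS} in the following form. For every $m$ and $\varepsilon>0$ there is $\gamma>0$ such that an $m$-uniform hypergraph with all degrees in $[(1-\gamma)\Delta,(1+\gamma)\Delta]$ and all codegrees of pairs at most $\gamma\Delta$, for some $\Delta>0$, has a matching that covers all but an $\varepsilon$-fraction of its vertices.

\begin{lemma}\label{lem:packing}
Let $\Ff$ be a nonempty $3$-graph, and let $R$ consist of its shadow pairs and its roots. Suppose that $R$ is partitioned into $N$ classes so that each class contains at most one shadow pair and the sum of $\nu_{\Ff}$ over each class is at most $k$. Then $g(t)\ge|E(\Ff)|/N$.
\end{lemma}

\begin{proof}
We may assume that $\Ff$ has no isolated vertex. Let $f=|V(\Ff)|$ and $m=|R|$. Label every pair in $[n]$ by one of the $N$ classes, uniformly and independently. A \emph{slot} is a couple $(e,p)$, where $e\in\binom{[n]}2$ and $p$ belongs to the class labeling $e$. Call an injection $\phi:V(\Ff)\to[n]$ \emph{admissible} if $(\phi(p),p)$ is a slot for every $p\in R$. These $m$ slots determine $\phi$, so the admissible injections form an $m$-uniform hypergraph on the set of slots.

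Given that $(e,p)$ is a slot, its expected degree is $\Delta=(2+o(1))n^{f-2}N^{1-m}$, independently of $e$ and $p$. Changing the label of another pair changes this degree by $O(n^{f-3})$ if that pair meets $e$, and by $O(n^{f-4})$ otherwise. By the bounded differences inequality, with high probability all degrees are $(1+o(1))\Delta$ and there are $(1+o(1))m\binom n2/N$ slots. Two distinct slots have codegree $O(n^{f-3})$, since the codegree is zero if they have the same first coordinate. Pippenger's theorem therefore gives $(1-o(1))\binom n2/N$ admissible injections with no slot in common. Let $\Hh$ be the union of the corresponding copies of $\Ff$.

Each class has at most one shadow pair, so the copies have disjoint shadows. In particular, $|E(\Hh)|=(1-o(1))|E(\Ff)|\binom n2/N$, and two edges of $\Hh$ that share a pair belong to the same copy. The common link of a pair $e$ in $\Hh$ is thus the union of its common links in the copies. The copies in which $e$ is a root use distinct slots $(e,p)$, with all these $p$ in one class. Hence $\nu_{\Hh}(e)\le k$.
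\end{proof}

Our first building block is a union of cones over large cliques, in which two cliques have at most $q$ vertices in common.

\begin{lemma}\label{lem:segre}
Let $q$ be a prime power and let $j,h\ge2$. There are an integer $P\ge q^h$ and a $3$-graph $\Ff(j,q,h)$ with $jP$ edges whose shadow pairs and roots are as follows.
\begin{enumerate}
\item There are $P$ \emph{principal pairs}. These lie in the shadow and have $\nu\le j$.
\item There are $\frac{j(j-1)}{q(q-1)}P$ roots outside the shadow. These have $\nu=\lfloor q/2\rfloor$.
\item There are $\frac{2j}{q^h-1}P$ further shadow pairs. None of them is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=(\F_q^h)^{\otimes j}$. A \emph{ruling} is a subspace
\[
e_1\otimes\dots\otimes e_{i-1}\otimes\F_q^h\otimes e_{i+1}\otimes\dots\otimes e_j
\]
with all $e_l$ nonzero. The factors of a nonzero decomposable tensor are unique up to scalars. So each such tensor lies in exactly $j$ rulings, and two distinct rulings meet in dimension at most one. A \emph{block} is a coset of a ruling. Two distinct blocks meet in an affine line or in at most one point. Add a new vertex $a_B$ for every block $B$, and take as edges all triples $\{a_B,u,u'\}$ with distinct $u,u'\in B$.

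Call a pair $\{u,u'\}\subseteq U$ principal if $u-u'$ is decomposable, and let $P$ be the number of such pairs. A principal pair lies in exactly $j$ blocks, and any other pair in $U$ lies in none. Thus there are $jP$ edges, and $P\ge|U|\ge q^h$. Every edge of $\CN(u,u')$ contains some $a_B$ with $u,u'\in B$, which proves the first item.

The graph $\CN(a_B,a_{B'})$ is the complete graph on $B\cap B'$. The principal pairs are partitioned by $P/\binom q2$ affine lines, each of which lies in exactly $j$ blocks. This gives the second item.

The remaining shadow pairs are the pairs $\{a_B,u\}$ with $u\in B$. There are $\sum_B|B|=2jP/(q^h-1)$ of them. Every edge contains exactly one new vertex, so $\CN(a_B,u)$ is empty for all $B$ and all $u\in U$.
\end{proof}

This block alone beats the Steiner construction.

\begin{lemma}\label{lem:small}
Let $k\ge2$, let $q\le2k+1$ be a prime power, and put $r=\frac{k(k-1)}{q(q-1)}$. Then $g(t)\ge\frac{k+r/3}{1+r}$. In particular, $g(3)\ge61/33$, and $g(t)>(2t-1)/3$ for every $t\ge3$.
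\end{lemma}

\begin{proof}
Take $\Ff(k,q,h)$ with $h$ large, and add $\bigl\lfloor\frac13\bigl(r-\frac{2k}{q^h-1}\bigr)P\bigr\rfloor$ disjoint triples on new vertices. There are now at most $rP$ shadow pairs that are not principal, and none of them is a root. Put each principal pair in a class by itself. Put each of the other $rP$ roots in a class with at most one nonprincipal shadow pair, using all such pairs. Lemma~\ref{lem:packing}, with $h\to\infty$, gives the stated bound. For $k=2$ and $q=5$, we have $r=1/10$ and the bound is $61/33$.

The bound exceeds $(2k+1)/3$ if and only if $2kr<k-1$, that is, $q(q-1)>2k^2$. For $k$ in the ranges $[2,3]$, $[4,5]$, $[6,8]$, $[9,13]$ and $\{14\}$, take $q=5,9,13,19$ and $29$, respectively. For $k\ge15$, Nagura's theorem~\cite{Nagura}, that $(x,6x/5)$ contains a prime whenever $x\ge25$, gives a prime $q\in(5k/3,2k)$. Then $q(q-1)>25k^2/9-5k/3>2k^2$.
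\end{proof}

For large $k$, the $3$-graph $\Ff(k,q,h)$ has more roots than shadow pairs. We complement it with a block that has the opposite imbalance.

\begin{lemma}\label{lem:random}
Fix $0<\varepsilon<1/2$ and let $k\to\infty$. There are an integer $z$ and a $3$-graph with $(1-\varepsilon+o(1))kz^2/4$ edges and at most $(1+\varepsilon+o(1))z^2/2$ shadow pairs, none of which is a root. Its roots consist of at most $z^2/2$ \emph{small} roots with $\nu\le k/4$ and at most $5z^2/32$ other roots with $\nu\le k$.
\end{lemma}

\begin{proof}
Let $z$ be the largest multiple of four with $\varepsilon^2z\le(1-\varepsilon)k$. Take disjoint sets $X,U,W$ of sizes $z/4$, $z/2$ and $z$. For each $x\in X$, independently put each vertex of $U$ in $U_x$ with probability $2\varepsilon$, and each vertex of $W$ in $W_x$ with probability $\varepsilon$. The edges are the triples $\{x,u,w\}$ with $u\in U_x$ and $w\in W_x$. By Chernoff's inequality and a union bound over $O(k^2)$ events, the following statements hold with high probability.
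\begin{itemize}
\item Every $U_x$ and every $W_x$ has size $(1+o(1))\varepsilon z$.
\item Each pair in $U$ lies in at most $k$ sets $U_x$.
\item Each pair in $W$ lies in at most $k/4$ sets $W_x$.
\item $|W_x\cap W_{x'}|\le k$ for all distinct $x,x'\in X$.
\end{itemize}
Indeed, the means in the last three statements are $\varepsilon^2z$, $\varepsilon^2z/4$ and $\varepsilon^2z$.

The first statement gives the number of edges. It also shows that the shadow has $(1+o(1))\varepsilon z^2/2$ pairs meeting $X$, besides at most $z^2/2$ pairs between $U$ and $W$. The $3$-graph is tripartite, so every root lies inside one part. The last three statements give vertex covers of the common links, of size at most $k$ for pairs in $U$ or $X$ and at most $k/4$ for pairs in $W$. Finally, $\binom{z/2}2+\binom{z/4}2\le5z^2/32$.
\end{proof}

\begin{lemma}\label{lem:large}
We have $\liminf_{t\to\infty}g(t)/t\ge55/67$.
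\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1/2$ and let $k\to\infty$. Let $q$ be the largest prime not exceeding $2k+1$, so that $q=(2+o(1))k$. For a suitably divisible integer $Z$, let $\Ff$ be the vertex-disjoint union of
\begin{itemize}
\item copies of $\Ff(k,q,2)$ with $35Z/32$ principal pairs in total;
\item copies of $\Ff(\lfloor3k/4\rfloor,q,2)$ with $Z/2$ principal pairs in total;
\item $Z/z^2$ copies of the $3$-graph in Lemma~\ref{lem:random}.
\end{itemize}
Then
\[
|E(\Ff)|=\left(\frac{35}{32}+\frac38+\frac{1-\varepsilon}4+o(1)\right)kZ=\left(\frac{55}{32}-\frac\varepsilon4+o(1)\right)kZ.
\]
Put each principal pair of the first kind in a class by itself. Put each principal pair of the second kind in a class with at most one small root, using all small roots. The number of remaining roots is at most
\[
\left(\frac14\cdot\frac{35}{32}+\frac9{64}\cdot\frac12+\frac5{32}+o(1)\right)Z=\left(\frac12+o(1)\right)Z,
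\]
and none of them lies in the shadow. There are at most $(1+\varepsilon+o(1))Z/2$ remaining shadow pairs, and none of them is a root. So the remaining roots and shadow pairs can be placed in $(1+\varepsilon+o(1))Z/2$ classes, each containing at most one of each. In total there are at most $(67/32+\varepsilon/2+o(1))Z$ classes. Apply Lemma~\ref{lem:packing}, and then let $\varepsilon\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to prove the upper bound. By~\eqref{eq:basic}, the two largest parts of $K_E$ supply a charge of about one. The smallest part supplies little only if its vertices correspond to large stars in common links. We show that such stars either create surplus charge elsewhere or are few in number.

Let $\Hh$ be a $K_{2,t}^{(3)}$-free $3$-graph on $n$ vertices, and put
\[
\delta=\lceil\sqrt k\,\rceil,\qquad T=k\binom n2.
\]
As long as some pair has codegree between $1$ and $\delta$, delete all edges containing it. This removes at most $\delta\binom n2$ edges. Until the final step, $\Hh$ denotes the remaining $3$-graph. Thus the size $n_p=d(p)-1$ of each part $p$ of each $K_E$ is at least $\delta$. Give each vertex $x$ of each $K_E$ the \emph{weight}
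\[
w(x)=\frac1{2\max\{m(x),\delta\}}.
\]
Since $m(x)+2\le(1+2/\delta)\max\{m(x),\delta\}$, inequality~\eqref{eq:total} shows that the total weight is at most $(1+2/\delta)T$.

Call a vertex \emph{heavy} in a common link if its degree there exceeds $2k$, and \emph{light} otherwise. A common link has at most $k$ heavy vertices, because $k+1$ of them could be matched greedily to distinct further vertices.

For $d\ge1$, define
\[
b(d)=\max\{2k,d\},\qquad L(d)=3\max\Bigl\{k,\sqrt{d\,b(d)/2}\Bigr\}.
\]
Thus $L(d)$ equals $3k$ for $d\le k$, equals $3\sqrt{kd}$ for $k\le d\le2k$, and equals $3d/\sqrt2$ for $d\ge2k$. It follows that
\begin{equation}\label{eq:L}
L(d)\ge\tfrac32b(d),\qquad L(d)>2d,\qquad\frac d{4L(d)^2}\le\frac1{18b(d)},
\end{equation}
and that
\begin{equation}\label{eq:gain}
\frac d{2L(d)}+\frac k{12d}\ge\frac{\sqrt2}6.
\end{equation}
To check~\eqref{eq:gain}, put $x=d/k$. For $x\le1$, the left side is $\frac x6+\frac1{12x}\ge\frac{\sqrt2}6$. For $1\le x\le2$, it is $\frac{\sqrt x}{12}+\frac{\sqrt x}{12}+\frac1{12x}\ge\frac14$. For $x\ge2$, its first term alone equals $\frac{\sqrt2}6$.

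For each edge $E$, fix an ordering of the three parts of $K_E$ by size, and call them \emph{largest}, \emph{middle} and \emph{base}. Let $d_E$ be the size of the base part. We now transfer weight to the base parts.

Let $E=\{a,u,v\}$ have base part $uv$, and let $x$ be a vertex of this part with $m(x)>L(d_E)$. Name $u$ and $v$ so that $x$ has $m(x)$ neighbors in the part $av$. By~\eqref{eq:degree}, the vertex $v$ is heavy in $\CN(a,x)$. For each of these neighbors $y$, both $av$ and $xv$ are edges of $\CN(u,y)$. The vertex $x$ receives $1/(8L(d_E)^2)$ for each such $y$, from the first applicable source in the following list.
\begin{enumerate}
\item If $a$ is light in $\CN(u,y)$, then the copy of $y$ in the part $av$ of $K_{\{a,u,v\}}$ pays.
\item If $x$ is light in $\CN(u,y)$, then the copy of $y$ in the part $xv$ of $K_{\{x,u,v\}}$ pays.
\item Otherwise, the amount is taken from an external \emph{reserve}.
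\end{enumerate}
In the first two cases, we say that the payment is made \emph{through} the pair $uv$.

\begin{lemma}\label{lem:reserve}
At most $T/36$ is taken from the reserve.
\end{lemma}

\begin{proof}
A payment from the reserve is determined by the tuple $(u,y,a,x,v)$. Here $a$ and $x$ are heavy in $\CN(u,y)$, and $v$ is heavy in $\CN(a,x)$. There are at most $n(n-1)k^3$ such tuples, and each payment is at most $1/(72k^2)$.
\end{proof}

\begin{lemma}\label{lem:payer}
Suppose that a vertex $y$ of some $K_F$ makes a payment through a pair $p$. Then the part containing $y$ has size greater than $L(n_p)$, we have $w(y)\ge1/(2b(n_p))$, and $y$ pays at most $w(y)/9$ in total through $p$.
\end{lemma}

\begin{proof}
Write $F=\{c,u,v\}$, where $p=uv$ and $y$ lies in the part $cv$. In the notation of the transfer, $c$ is $a$ or $x$. The $m(x)>L(n_p)$ neighbors considered there all belong to $N(cv)\setminus\{u\}$, which proves the first assertion.

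The vertex $c$ is light in $\CN(u,y)$. By~\eqref{eq:degree}, $y$ has fewer than $2k$ neighbors in the part $cu$. It has at most $n_p$ neighbors in the part $uv$, and $\delta\le n_p$. This proves the second assertion.

A payment by $y$ through $p$ is determined by whether the first or the second rule applies and by the member of $\{a,x\}$ other than $c$, which lies in $N(p)\setminus\{c\}$. So there are at most $2n_p$ such payments. By~\eqref{eq:L}, their sum is at most $n_p/(4L(n_p)^2)\le1/(18b(n_p))\le w(y)/9$.
\end{proof}

\begin{lemma}\label{lem:final}
After the transfers, the vertices of $K_E$ have total weight at least $1+d_E/(2L(d_E))$.
\end{lemma}

\begin{proof}
Let the parts have sizes $\alpha\ge\beta\ge d=d_E$, and write $b=b(d)$ and $L=L(d)$. By Lemma~\ref{lem:payer} and~\eqref{eq:L}, a part pays only through pairs whose parts are strictly smaller. In particular, the base part pays nothing, and the middle part pays only through the base pair.

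Consider a vertex $x$ of the base part. If $m(x)\le L$, then $w(x)\ge1/(2L)$. Otherwise its final weight is
\[
\frac1{2m(x)}+\frac{m(x)}{8L^2}\ge\frac1{2L}.
\]
So the base part ends with at least $d/(2L)$.

We show that the other two parts retain at least one. Initially, each vertex of the largest part has weight at least $1/(2\beta)$, and each vertex of the middle part has weight at least $1/(2\alpha)$. These lower bounds sum to $\frac\alpha{2\beta}+\frac\beta{2\alpha}\ge1$.

Suppose first that the largest part makes a payment through the middle pair. Then $z=\alpha/\beta>2$, by Lemma~\ref{lem:payer} and~\eqref{eq:L}. The largest part retains at least $7/9$ of its weight and the middle part at least $8/9$. Together they retain at least
\[
\frac{7z}{18}+\frac4{9z}\ge1.
\]

We may now assume that all payments from $K_E$ are made through the base pair. By Lemma~\ref{lem:payer}, a vertex that pays retains at least $4/(9b)$. If $\beta\ge9b/8$, then $4/(9b)\ge1/(2\beta)\ge1/(2\alpha)$, so the initial lower bounds remain valid.

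Finally, suppose that $\beta<9b/8$. Then $\beta<L$, so the middle part pays nothing. We are done if the largest part also pays nothing, so we may assume that $\alpha>L\ge3b/2$. Put $\gamma=\min\{\beta,b\}$. A vertex of the largest part that pays had initial weight at least $1/(2\gamma)$, and it retains at least $4/(9\gamma)$. One that does not pay has weight at least $1/(2\beta)\ge4/(9\gamma)$. With $z=\alpha/\gamma\ge3/2$, the two parts therefore retain at least
\[
\frac{4\alpha}{9\gamma}+\frac\beta{2\alpha}\ge\frac{4z}9+\frac1{2z}\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Lemmas~\ref{lem:small} and~\ref{lem:large}. For the upper bound, Lemmas~\ref{lem:reserve} and~\ref{lem:final} give
\[
\sum_{E\in E(\Hh)}\left(1+\frac{d_E}{2L(d_E)}\right)\le\left(1+\frac2\delta+\frac1{36}\right)T.
\]
A pair $p$ is the base pair of at most $n_p+1$ edges, so
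\[
\sum_{E\in E(\Hh)}\frac k{12d_E}\le\frac1{12}\left(1+\frac1\delta\right)T.
\]
Adding these inequalities and using~\eqref{eq:gain}, we obtain
\[
\left(1+\frac{\sqrt2}6\right)|E(\Hh)|\le\left(\frac{10}9+\frac{25}{12\delta}\right)T.
\]
Restoring the deleted edges, of which there are at most $\delta\binom n2$, yields
\[
\ex(n,K_{2,t}^{(3)})\le\left(\frac{10(6-\sqrt2)}{51}(t-1)+4\sqrt t\right)\binom n2
\]
for all $n$ and all $t\ge2$. This proves the theorem.
\end{proof}

\end{document}
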